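# How many copies does it take to detect continuous-variable entanglement without a phase reference?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the detection power of multicopy schemes built from passive optics and photon counting. A fixed local circuit reads out every Shchukin–Vogel determinant, and the resulting witnesses remain valid for unequal, correlated or lossy copies. For states with at most $N_A$ and $N_B$ photons, in any number of modes, exactly $(N_A+1)(N_B+1)$ copies are necessary and sufficient to detect every negative partial transpose. Without a cutoff, $\Theta(\varepsilon^{-1/3})$ copies are necessary and sufficient to detect every state whose partial transpose has an eigenvalue at most $-\varepsilon$. Both lower bounds hold for all measurements that lack a phase reference. Under a cutoff, three copies detect almost every entangled state and $4N_AN_B$ copies detect all of them, bound entangled states included.

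## I. Introduction

A negative partial transpose (NPT) certifies entanglement [1]. For bosonic modes, Shchukin and Vogel expressed this test as a hierarchy of determinants of moments [2]. Most of these moments depend on the optical phase, so measuring them normally requires local oscillators.

Griffet, Haas and Cerf [3] observed that replicas of the state can take the place of the oscillators. They designed passive circuits with photon counting for two determinants, $d_{1,2,4}$ and $d_{1,4,9}$. They found a third, $d_{1,9,13}$, to be out of reach and replaced it by a weaker criterion that needs a nonlocal interferometer. They excluded false positives from unequal copies on examples, and they left a systematic treatment open.

Later work added further criteria. Callus, Gärttner and Haas [4] accessed a family of $2\times2$ minors of arbitrary order with two possibly different states. Deside, Haas and Cerf [5] measured the $n$th moment of the partial transpose on $n$ copies. These moments decide the NPT property once $n$ reaches the Hilbert-space dimension [6]. Recent schemes for realigned moments [7] and for single copies [8] rely on homodyne detection, and hence on a phase reference. In the theory of superselection rules, a few copies are known to unlock the entanglement of pure states [9]. To our knowledge, the number of copies needed for general mixed states has remained unknown.

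In this paper, we extend the method of Ref. [3] to the whole hierarchy and find this number. Our main results are an exact value under a photon-number cutoff and the exact scaling without one. The lower bounds apply to every measurement without a phase reference, however nonlinear or adaptive.

*Outline.* Section II introduces the hierarchy, the measurement model and the readout circuit. Section III A treats witnesses of arbitrary order, Secs. III B and III C give the optimal copy numbers, and Sec. III D covers generic and bound entangled states. We conclude in Sec. IV. Longer derivations are in the appendices.

*Notation.* Alice and Bob each hold finitely many modes, with total photon numbers $\hat n_A$ and $\hat n_B$. The superscript $\Gamma$ denotes transposition of Bob's modes in the Fock basis. A state has *cutoff* $(N_A,N_B)$ if it is supported on $\hat n_A\le N_A$, $\hat n_B\le N_B$. We always take $N_A,N_B\ge1$.

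## II. Preliminaries

### A. Shchukin–Vogel hierarchy

For operators $f_1,\dots,f_r$, define

$$d(f_1,\dots,f_r)=\det\big[\operatorname{Tr}(\rho^\Gamma f_i^\dagger f_j)\big]_{i,j=1}^r .\tag{1}$$

If $\rho$ is separable, then $\rho^\Gamma\ge0$ and $d\ge0$. The hierarchy of Ref. [2] takes the $f_i$ to be monomials in the mode operators. We also allow operators with finitely many nonzero Fock matrix elements. Whenever unbounded operators appear, we assume that the relevant moments are finite.

### B. Multicopy method without a phase reference

Let $P_x$ project onto the *sector* $(\hat n_A,\hat n_B)=x$. An operator has *charge* $k\in\mathbb Z^2$ if it maps each sector $x$ into the sector $x+k$. Every monomial has a definite charge, and $\Gamma$ maps the charge $(k_A,k_B)$ to $(k_A,-k_B)$. A state splits into the components $\rho^{(k)}=\sum_xP_{x+k}\,\rho\,P_x$.

An operator on $n$ copies is *neutral* if it commutes with Alice's and with Bob's total photon number. A measurement is *reference-free* if all its elements are neutral. This covers local passive optics, vacuum or Fock ancillas, photon counting, Kerr interactions and feed-forward. The statistics of such a measurement depend only on

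$$\Omega_n(\rho)=\int\frac{d^2\theta}{(2\pi)^2}\,\big(U_\theta\rho U_\theta^\dagger\big)^{\otimes n}=\sum_{k_1+\dots+k_n=0}\rho^{(k_1)}\otimes\dots\otimes\rho^{(k_n)},\tag{2}$$

where $U_\theta=e^{-i\theta_A\hat n_A-i\theta_B\hat n_B}$. Two states have the same $\Omega_n$ exactly when all the summands in Eq. (2) agree. Discarding copies shows that $\Omega_n$ determines $\Omega_j$ for $j<n$.

We call $\rho$ *detectable with $n$ copies* if $\Omega_n(\rho)\ne\Omega_n(\sigma)$ for every separable $\sigma$. If this fails, no sequence of reference-free $n$-copy measurements can certify that $\rho$ is entangled, however long it is and however the data are processed. Thus $n$ counts the copies measured together in one run, not the number of runs.

### C. A fixed readout circuit

Static interferometers with vacuum inputs are known to allow tomography at fixed photon number [10]. We use the following explicit version, which handles all photon numbers at once.

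Let $a_1,\dots,a_M$ be Alice's modes from all copies, and let $\omega=e^{2\pi i/3}$. She splits each mode into $M$ equal parts and sends one part directly to a detector. For each pair $\mu<\nu$, one part of $a_\mu$ and one part of $a_\nu$ enter a three-port Fourier interferometer whose third input is empty. Up to vacuum terms, the detected modes are

$$c_\mu=\frac{a_\mu}{\sqrt M},\qquad c_{\mu\nu s}=\frac{a_\mu+\omega^sa_\nu}{\sqrt{3M}},\quad s=0,1,2 .$$

It follows that

$$a_\mu^\dagger a_\mu=Mc_\mu^\dagger c_\mu,\qquad a_\mu^\dagger a_\nu=M\sum_s\omega^{-s}c_{\mu\nu s}^\dagger c_{\mu\nu s}.$$

Together with their adjoints, these relations have the form $a_\mu^\dagger a_\nu=\sum_jw_j^{\mu\nu}c_j^\dagger c_j$, where $j$ labels the detectors and $|w_j^{\mu\nu}|\le M$.

Vacuum terms drop out of normally ordered expectation values, so we may apply this identity $p$ times under normal ordering. The operator $c_{j_1}^\dagger\cdots c_{j_p}^\dagger c_{j_1}\cdots c_{j_p}$ counts the ordered $p$-tuples of distinct photons found at detectors $j_1,\dots,j_p$. If the $i$th detected photon is found at detector $j(i)$, we obtain

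$$\big\langle a_{\mu_1}^\dagger\cdots a_{\mu_p}^\dagger a_{\nu_1}\cdots a_{\nu_p}\big\rangle=\mathbb E\Big[\sum_{i_1,\dots,i_p\ \text{distinct}}\ \prod_{t=1}^pw^{\mu_t\nu_t}_{j(i_t)}\Big].\tag{3}$$

Now set the estimator to zero unless exactly $p$ photons are detected. It is then bounded by $p!\,M^p$, and it measures the monomial restricted to the $p$-photon subspace. This restriction is a multiple of a Fock matrix unit, and every matrix unit of that subspace arises in this way.

Bob uses the same circuit, and products of the two estimators give all joint quantities. The counting statistics therefore determine $\Omega_n(\rho)$. Every state detectable with $n$ copies is detectable with this one local setting.

## III. Multicopy entanglement witnesses

### A. Witnesses of arbitrary order

#### 1. Separability criterion

Let $f_1,\dots,f_r$ have definite charges, and define on $r$ copies

$$F=\sum_{\pi\in S_r}\operatorname{sgn}(\pi)\,f_{\pi(1)}\otimes\dots\otimes f_{\pi(r)},\qquad D=\frac1{r!}\,(F^\dagger F)^\Gamma .\tag{4}$$

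**Theorem 1.** *The circuit of Sec. II C gives an unbiased estimate of $\langle D\rangle$. On $\rho^{\otimes r}$, one has $\langle D\rangle=d(f_1,\dots,f_r)$. On every $r$-copy state with positive partial transpose between Alice and Bob, one has $\langle D\rangle\ge0$.*

*Proof.* All terms of $F$ have the same total charge, so $D$ is neutral. It is therefore a finite combination of products of the local monomials, or matrix units, treated in Sec. II C.

Write $A_{ij}=\operatorname{Tr}(\rho^\Gamma f_i^\dagger f_j)$. On $\rho^{\otimes r}$,

$$\langle D\rangle=\frac1{r!}\sum_{\pi,\pi'}\operatorname{sgn}(\pi)\operatorname{sgn}(\pi')\prod_\mu A_{\pi(\mu)\pi'(\mu)}=\det A .$$

Finally, $\operatorname{Tr}(\Xi D)=\operatorname{Tr}(\Xi^\Gamma F^\dagger F)/r!\ge0$ whenever $\Xi^\Gamma\ge0$. ∎

For monomials, $D$ is the permutation-averaged observable of Ref. [3]. Equation (4) rewrites it in the manner of Andréief's determinant identity.

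#### 2. Application to $d_{1,9,13}$

The determinant $d_{1,9,13}$ corresponds to $(f_1,f_2,f_3)=(1,ab,a^\dagger b^\dagger)$. The obstacle identified in Ref. [3] is that $D$ contains products of spin operators that share a mode. Equation (3) removes the need to diagonalize these operators.

For example, one such product contains $a_1^{\dagger2}a_2a_3$. Its estimator is $9Z_{12}Z_{13}$, where $Z_{\mu\nu}=\sum_s\omega^{-s}n_{\mu\nu s}$ and the $n_{\mu\nu s}$ are photon counts. The full determinant needs three copies, twelve detectors per party, and at most twofold coincidences on each side. Likewise, five copies give Simon's determinant $d_{1,2,3,4,5}$.

#### 3. Imperfect copies and optical losses

The last statement of Theorem 1 assumes neither identical nor independent copies. It therefore excludes false positives for all separable inputs. Unknown losses before the circuit are local channels and preserve separability. The same holds for an unknown efficiency common to all detectors of one party, which is equivalent to input loss. Known efficiencies $\eta_j>0$ are compensated in Eq. (3) by replacing $w_j$ with $w_j/\eta_j$.

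### B. Exact number of copies under a cutoff

**Theorem 2.** *Let $K=(N_A+1)(N_B+1)$, and let the number of modes be arbitrary.*

*(a) Every NPT state with cutoff $(N_A,N_B)$ violates a witness of the form (4) on at most $K$ copies.*

*(b) There are an NPT state $\rho_+$ and a separable state $\rho_-$ with this cutoff such that $\Omega_n(\rho_+)=\Omega_n(\rho_-)$ for all $n<K$.*

#### 1. Sufficiency

Choose $\psi$ within the cutoff such that $\langle\psi|\rho^\Gamma|\psi\rangle<0$, and put $f_x=|\mathrm{vac}\rangle\langle\psi|P_x$. These are $K$ operators of definite charge. The entries of the matrix $\operatorname{Tr}(\rho^\Gamma f_x^\dagger f_y)$ sum to $\langle\psi|\rho^\Gamma|\psi\rangle$, so this matrix is not positive semidefinite. One of its principal minors is negative, and Theorem 1 proves (a).

The cost is thus one copy per *charge*, whereas Ref. [3] spends one copy per monomial. For two modes, the monomials of degree at most $\ell$ number $\binom{\ell+4}{4}$ but carry only $2\ell^2+2\ell+1$ charges. For $m$ modes per party, the dimension bound on the partial-transpose moments [5,6] is $\binom{N_A+m}{m}\binom{N_B+m}{m}$ copies, while $K$ does not depend on $m$.

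#### 2. Necessity

We use one mode per party and leave any others empty. Put $L=N_A+1$ and $Q=N_B+1$, and define

$$T_\pm=W\otimes\mathbb 1+|0\rangle\langle L-1|\otimes X_\pm,$$

$$W=\sum_{x=0}^{L-2}|x+1\rangle\langle x|,\qquad X_\pm=\sum_{y=0}^{Q-2}|y+1\rangle\langle y|\pm|0\rangle\langle Q-1| .$$

The unitary $T_+$ runs through all $K=LQ$ Fock states in a single cycle, and $T_-$ differs from it by one sign. Let $|u\rangle=|L-1,0\rangle$ and $|v\rangle=|0,1\rangle$. Our states are

$$\rho_\pm=\frac{\Lambda_\pm+t\,(|u\rangle-|v\rangle)(\langle u|-\langle v|)}{2K+2t},\tag{5}$$

$$\Lambda_\pm=2-T_\pm-T_\pm^\dagger\ge0,\qquad t=\frac2L\sin^2\frac{\pi}{2Q}.$$

Appendix A shows that $\rho_+$ is NPT and $\rho_-$ is separable.

The off-diagonal components of both states have the six distinct charges $\pm q_1,\pm q_2,\pm q_3$, where

$$q_1=(1,0),\qquad q_2=(1-L,\,1),\qquad q_3=(1-L,\,1-Q).$$

The states differ only in the sign of the components with charge $\pm q_3$.

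Consider a nonzero summand of Eq. (2). Let $n_i$ be its number of factors of charge $q_i$ minus its number of factors of charge $-q_i$. Neutrality requires

$$n_2=(Q-1)\,n_3,\qquad n_1=(L-1)(n_2+n_3)=(L-1)\,Q\,n_3 .$$

Hence $n\ge|n_1|+|n_2|+|n_3|=K|n_3|$. For $n<K$ this forces $n_3=0$. The sign then occurs an even number of times and cancels, which proves (b). ∎

#### 3. Application to single-photon states

For $N_A=N_B=1$, in the basis $|00\rangle,|10\rangle,|01\rangle,|11\rangle$, Eq. (5) reads

$$\rho_\pm=\frac1{18}\begin{pmatrix}4&-2&0&\mp2\\-2&5&-3&0\\0&-3&5&-2\\\mp2&0&-2&4\end{pmatrix}.$$

The matrix $\rho_+^\Gamma$ has the eigenvalue $(2-\sqrt5)/18<0$. Yet no reference-free measurement on three copies distinguishes $\rho_+$ from the separable state $\rho_-$. Four copies detect every entangled state of this system.

### C. Number of copies without a cutoff

By Theorem 2(b), no fixed number of copies detects all NPT states. A finite number suffices once the violation is bounded away from zero. Let $n(\varepsilon)$ be the least number of copies that detects every state for which $\rho^\Gamma$ has an eigenvalue at most $-\varepsilon$. We place no bound on the energy or on the number of modes.

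**Theorem 3.** *For $0<\varepsilon\le1/108$,*

$$\tfrac12\,\varepsilon^{-1/3}\le n(\varepsilon)\le20\,\varepsilon^{-1/3}.$$

*The lower bound persists if Alice's and Bob's modes may interfere with each other, that is, for all measurements that commute with the overall photon number.*

#### 1. Separability criterion

Choose unit vectors $\phi_x$ in finitely many distinct sectors $x$, and set $G_{xy}=\langle\phi_x|\rho^\Gamma|\phi_y\rangle$. Join $x\neq y$ by an edge when $G_{xy}\ne0$. Let $B(v,R)$ be the ball of radius $R$ around $v$ in this graph. Every separable state satisfies

$$\operatorname{Tr}G\le1,\qquad G|_{B(v,R)}\ge0\quad\text{for all }v,\tag{6}$$

where $G|_B$ is the principal submatrix on $B$.

#### 2. Multicopy implementation

For $R\ge1$, condition (6) is decided by $\Omega_{2R+1}(\rho)$. Indeed, a product $G_{x_1x_2}G_{x_2x_3}\cdots G_{x_jx_1}$ along a closed walk is the expectation value of a neutral operator on $j$ copies. Walks of length one and two give the diagonal of $G$ and the moduli of its entries, and hence the graph.

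Within a ball, choose a tree of shortest paths from the center. Rephase the $\phi_x$ so that the entries on this tree are positive. Every other edge of the ball, together with the two tree paths to its ends, forms a closed walk of length at most $2R+1$. The product along that walk fixes the entry. We thus know $G|_{B(v,R)}$ up to conjugation by a diagonal unitary.

#### 3. Sufficiency

The following lemma, proved in Appendix B, shows that a negative eigenvalue cannot be hidden from all balls.

**Lemma.** *Let $\ell=\ell_04^j$ with integers $4\le\ell_0\le16$ and $j\ge0$. If a finite Hermitian matrix $G$ satisfies (6) with $R=2\ell-1$, then $G\ge-64/\ell^3$.*

Let $\ell$ be the smallest number of this form that exceeds $4\varepsilon^{-1/3}$. Consecutive numbers of this form have ratio at most $5/4$, so $\ell\le5\varepsilon^{-1/3}$.

Since $64/\ell^3<\varepsilon$, truncating an eigenvector of $\rho^\Gamma$ gives a unit vector $\psi$, supported on finitely many sectors, with $\langle\psi|\rho^\Gamma|\psi\rangle<-64/\ell^3$. Take the $\phi_x$ to be its normalized nonzero sector components. Then $G$ has an eigenvalue below $-64/\ell^3$, so (6) fails by the lemma. This failure is visible with $2R+1=4\ell-1<20\,\varepsilon^{-1/3}$ copies.

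#### 4. Necessity

Take $Q=2$ in Eq. (5). Appendix A shows that $\rho_+^\Gamma$ then has an eigenvalue at most $-2/(27L^3)$. With $L=\lfloor(2/(27\varepsilon))^{1/3}\rfloor\ge2$, Theorem 2(b) gives

$$n(\varepsilon)\ge2L\ge\tfrac43\big(2/(27\varepsilon)\big)^{1/3}>\tfrac12\,\varepsilon^{-1/3}.$$

For the last claim, replace Bob's state $|1\rangle$ by the Fock state $|2L^2\rangle$. This changes neither separability nor the spectrum of the partial transpose. In a product of $n<2L$ components, Alice's total charge has modulus below $2L^2$, and Bob's is a multiple of $2L^2$. Their sum vanishes only if both vanish. Measurements that commute with the overall photon number therefore see only $\Omega_n$, and the same bound applies. ∎

### D. Generic states and bound entanglement

The states (5) are hard to detect because most of their charge components vanish. Let $S(\rho)=\{k:\rho^{(k)}\ne0\}$. Under a cutoff, $S(\rho)$ lies in the box $|k_A|\le N_A$, $|k_B|\le N_B$, and it fills the box for almost every state.

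**Theorem 4.**

*(a) If $S(\rho)$ is a full box or a subgroup of $\mathbb Z^2$, then $\Omega_3(\rho)$ determines $\rho$ up to local phase shifts.*

*(b) For every state with cutoff $(N_A,N_B)$, $\Omega_{4N_AN_B}(\rho)$ determines $\rho$ up to local phase shifts.*

*(c) Under every cutoff, there is a nonempty open set of NPT states that are not detectable with two copies.*

Appendix C gives the proof. Part (a) transfers the bispectrum argument of signal processing [11] to optics. Part (b) is a degree bound for torus invariants, a subject closely tied to zero-sum sequences [12].

Local phase shifts preserve separability and all Shchukin–Vogel determinants. For almost every two-mode state under a cutoff, the twelve-detector circuit of Sec. III A therefore determines the *entire* hierarchy and detects any entanglement, NPT or not. By (c), three is the smallest number of copies with this property.

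Part (a) also covers two families studied in Ref. [3]. The two-mode squeezed vacuum has $S=\mathbb Z\,(1,1)$. The mixed cat states with $\alpha\beta\ne0$ have $S=\{k:k_A+k_B\text{ even}\}$. Pure loss with nonzero transmittance is phase covariant and injective, so it leaves $S$ unchanged.

## IV. Conclusion and Outlook

Passive optics and photon counting on replicas reach every Shchukin–Vogel determinant, and they extract all the information available without a phase reference. Detecting every NPT state takes exactly $(N_A+1)(N_B+1)$ copies under a cutoff, and $\Theta(\varepsilon^{-1/3})$ copies for a violation of size $\varepsilon$. Three copies suffice for generic states.

Several limitations remain. We have not optimized the number of runs, and the estimator (3) becomes noisy at high order. The tests behind Theorems 3 and 4 assume identical copies, unlike the witnesses of Theorems 1 and 2(a). The lower bounds do not apply when local oscillators are available. Finally, for detecting *all* entangled states under a cutoff, we have only placed the optimal number between $(N_A+1)(N_B+1)$ and $4N_AN_B$. Whether bound entanglement can require more copies than NPT entanglement is open.

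## Appendix A: Properties of the states $\rho_\pm$

Write $Z=2K+2t$, $|u'\rangle=|L-1,1\rangle$ and $|v'\rangle=|0,0\rangle$. The four states $u,v,u',v'$ are distinct, and

$$Z\rho_+^\Gamma=\Lambda_+^\Gamma+t\big(|u\rangle\langle u|+|v\rangle\langle v|-|u'\rangle\langle v'|-|v'\rangle\langle u'|\big).\tag{A1}$$

### 1. $\rho_+$ is NPT

We use the degree criterion for graph Laplacians [13]. Let $|e\rangle=\sum_{x,y}|x,y\rangle$. Since $T_+^\Gamma$ is a permutation matrix, $\Lambda_+^\Gamma|e\rangle=0$. Hence

$$Z\rho_+^\Gamma|e\rangle=t\big(|u\rangle+|v\rangle-|u'\rangle-|v'\rangle\big)\ne0,\qquad\langle e|\rho_+^\Gamma|e\rangle=0 .$$

This is impossible for a positive semidefinite matrix.

### 2. $\rho_-$ is separable

The unitary $X_-$ has orthonormal eigenvectors $|\zeta\rangle$, with eigenvalues satisfying $\zeta^Q=-1$. Thus $\Lambda_-=\sum_\zeta\Lambda_\zeta\otimes|\zeta\rangle\langle\zeta|$, where

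$$\langle g|\Lambda_\zeta|g\rangle=\sum_{x=0}^{L-2}|g_{x+1}-g_x|^2+|g_0-\zeta g_{L-1}|^2 .$$

The $L$ differences in this expression sum to $(1-\zeta)g_{L-1}$. If the first $L-1$ of them are multiplied by $\zeta$, they sum to $(1-\zeta)g_0$ instead. The Cauchy–Schwarz inequality and $|1-\zeta|^2\ge4\sin^2(\pi/2Q)$ give

$$\langle g|\Lambda_\zeta|g\rangle\ge\frac{|1-\zeta|^2}{L}\max\big(|g_0|^2,|g_{L-1}|^2\big)\ge t\big(|g_0|^2+|g_{L-1}|^2\big).$$

That is, $\Lambda_\zeta\ge t\Pi$ with $\Pi=|0\rangle\langle0|+|L-1\rangle\langle L-1|$. Now decompose

$$Z\rho_-=\sum_\zeta(\Lambda_\zeta-t\Pi)\otimes|\zeta\rangle\langle\zeta|+t\big(\Pi\otimes\mathbb 1-|u'\rangle\langle u'|-|v'\rangle\langle v'|\big)+tC,$$

$$C=(|u\rangle-|v\rangle)(\langle u|-\langle v|)+|u'\rangle\langle u'|+|v'\rangle\langle v'| .$$

The first term is a sum of positive product operators. The second is diagonal and nonnegative. The operator $C$ is the average over $\varphi$ of $|\xi_\varphi\rangle\langle\xi_\varphi|$ for the product vectors

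$$|\xi_\varphi\rangle=\big(|L-1\rangle+e^{i\varphi}|0\rangle\big)\otimes\big(|0\rangle-e^{-i\varphi}|1\rangle\big).$$

Hence $\rho_-$ is separable.

### 3. Size of the violation for $Q=2$

Here $t=1/L$, $\Lambda_+^\Gamma=\Lambda_+$ and $Z=4L+2/L\le9L/2$. Take the test vector

$$g(x,0)=1-\frac{x}{3(L-1)},\qquad g(x,1)=g(L-1-x,0).$$

It equals $2/3$ at $u,v$ and $1$ at $u',v'$, and $\|g\|^2\le2L$. The form $\langle g|\Lambda_+|g\rangle$ is the sum of squared differences along the cycle. Equation (A1) therefore gives

$$Z\langle g|\rho_+^\Gamma|g\rangle=\frac{2}{9(L-1)}-\frac{10}{9L}\le-\frac{2}{3L}.$$

The least eigenvalue of $\rho_+^\Gamma$ is thus at most $-2/(27L^3)$.

## Appendix B: Proof of the lemma

The proof combines a Vitali covering argument with the IMS localization formula [14].

Suppose that $G\psi=-\lambda\psi$ with $\lambda>0$ and $\|\psi\|=1$. Adjacent vertices lie in a common ball, so (6) gives $G_{xx}\ge0$ and $|G_{xy}|^2\le G_{xx}G_{yy}$ for all $x,y$. For integers $s\ge0$, put

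$$\tau_v(s)=\sum_{x\in B(v,s)}G_{xx},\qquad m_v(s)=\sum_{x\in B(v,s)}|\psi_x|^2 .$$

*Step 1: choice of a center.* We claim that some $v$ with $\psi_v\ne0$ satisfies

$$\tau_v(s)\le m_v(2s)\quad\text{for all }s\ge0 .\tag{B1}$$

Otherwise, each $v$ in the support of $\psi$ has a radius $s_v$ that violates (B1). Go through the balls $B(v,s_v)$ in order of decreasing radius, and keep each ball that is disjoint from those already kept. Every vertex of the support is then within distance $2s_v$ of some kept center $v$. Summing over the kept balls gives the contradiction

$$1\ge\operatorname{Tr}G\ge\sum_v\tau_v(s_v)>\sum_vm_v(2s_v)\ge1 .$$

Fix a vertex $v$ that satisfies (B1), and drop the subscript.

*Step 2: initial mass.* The case $s=0$ of (B1) says $G_{vv}\le|\psi_v|^2$. The eigenvalue equation at $v$ and the Cauchy–Schwarz inequality give

$$\lambda|\psi_v|\le\sqrt{G_{vv}\,\tau(1)\,m(1)}\le|\psi_v|\,m(2).$$

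Hence $m(2)\ge\lambda$.

*Step 3: growth of the mass.* Let $1\le s\le\ell$, and let $V_i$ be the set of vertices at distance $i$ from $v$. Let $\chi$ be a real function that is constant on each $V_i$, equal to one on $B(v,s)$, and zero outside $B(v,2s-1)$. Its decrements $\delta_i=\chi(V_i)-\chi(V_{i+1})$, for $s\le i<2s$, are free parameters subject to $\sum_i\delta_i=1$.

We use $\chi_x\chi_y=\tfrac12(\chi_x^2+\chi_y^2)-\tfrac12(\chi_x-\chi_y)^2$ and positivity on the ball to get

$$0\le\langle\chi\psi|G|\chi\psi\rangle=-\lambda\|\chi\psi\|^2-\sum_{i=s}^{2s-1}\delta_i^2\,\operatorname{Re}\!\sum_{x\in V_i,\,y\in V_{i+1}}\!\bar\psi_xG_{xy}\psi_y .$$

Put $h_i=\sum_{x\in V_i}\sqrt{G_{xx}}\,|\psi_x|$ and $b_i=\sqrt{h_ih_{i+1}}$. Then $\lambda\,m(s)\le\sum_i\delta_i^2b_i^2$, and

$$\sum_{i=s}^{2s-1}b_i\le\sum_{i=s}^{2s}h_i\le\sqrt{\tau(2s)\,m(2s)} .$$

If some $b_i$ vanished, choosing $\delta_i=1$ would give $m(s)=0$, which contradicts $\psi_v\ne0$. So we may choose $\delta_i\propto b_i^{-2}$. Convexity of $b\mapsto b^{-2}$ and (B1) yield

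$$\lambda\,m(s)\le\Big(\sum_ib_i^{-2}\Big)^{-1}\le\frac{\big(\sum_ib_i\big)^2}{s^3}\le\frac{\tau(2s)\,m(2s)}{s^3}\le\frac{m(4s)^2}{s^3}.\tag{B2}$$

*Step 4: iteration.* The inequality $m(s)\ge\lambda s^3/4^6$ holds at $s=\ell_0$ by Step 2, because $2\le\ell_0\le16$. If it holds at some $s\le\ell$, then (B2) gives

$$m(4s)\ge\lambda s^3/4^3=\lambda(4s)^3/4^6 ,$$

so it holds at $4s$. Iterating up to $s=\ell$ gives $1\ge m(4\ell)\ge\lambda\ell^3/64$. ∎

## Appendix C: Proof of Theorem 4

Suppose that $\Omega_n(\sigma)=\Omega_n(\rho)$ with $n\ge2$, and write $S=S(\rho)$. The two-copy data give

$$\sigma^{(k)}\otimes\sigma^{(k)\dagger}=\rho^{(k)}\otimes\rho^{(k)\dagger}.$$

Hence $S(\sigma)=S$ and $\sigma^{(k)}=z_k\rho^{(k)}$, with $|z_k|=1$ and $z_{-k}=\bar z_k$. Equation (2) further gives

$$z_{k_1}\cdots z_{k_j}=1\quad\text{whenever }k_i\in S,\ \ \sum_ik_i=0,\ \ j\le n .\tag{C1}$$

It suffices to show that $z$ extends to a character of the group generated by $S$. Such a character extends to $\mathbb Z^2$, which means that $\sigma=U_\theta\rho U_\theta^\dagger$ for some $\theta$.

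**(a)** For $n=3$, Eq. (C1) says that $z_{k+k'}=z_kz_{k'}$ whenever $k,k',k+k'\in S$. If $S$ is a subgroup, this is the character property. If $S$ is a full box, induction on $|k_A|+|k_B|$ gives $z_k=z_{(1,0)}^{k_A}z_{(0,1)}^{k_B}$.

**(b)** Suppose first that $S$ contains linearly independent charges $p$ and $q$. Let $H=\mathbb Zp+\mathbb Zq$, which has index $\Delta=|\det(p,q)|$ in $\mathbb Z^2$. Dividing $z$ by a suitable character of $\mathbb Z^2$, we may assume that $z_p=z_q=1$.

Write $k\in S$ as $k=\alpha p+\beta q$ with real $\alpha,\beta$. Then

$$\Delta\,(1+|\alpha|+|\beta|)=|\det(p,q)|+|\det(k,q)|+|\det(p,k)|\le4N_AN_B .\tag{C2}$$

To see the inequality, choose signs so that the triangle with vertices $k,\pm p,\pm q$ contains the origin. The middle expression is twice the area of this triangle. The triangle lies in a rectangle of area $4N_AN_B$, so it covers at most half of that area.

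Now take any tuple from $S$ whose sum lies in $H$. By the pigeonhole principle for partial sums in $\mathbb Z^2/H$, it splits into subtuples of length at most $\Delta$ whose sums lie in $H$. Complete each subtuple to a zero-sum tuple by appending copies of $\pm p$ and $\pm q$. The completed length is at most $\sum_i(1+|\alpha_i|+|\beta_i|)$, which is at most $4N_AN_B$ by (C2).

By (C1), the product of the $z_k$ over each subtuple equals one. In particular, the product equals one over every zero-sum tuple, of any length. So $z$ extends to a character.

If $S\ne\{0\}$ lies on a line, its elements are $jg$ with $g$ primitive and $|j|\le N=\max(N_A,N_B)$. Pick $p=j_0g\in S$ with $j_0>0$, and repeat the argument with $H=\mathbb Zp$, which has index $j_0$ in $\mathbb Zg$. The completed tuples have length at most $j_0(1+N/j_0)\le2N\le4N_AN_B$. The case $S=\{0\}$ is trivial.

**(c)** Mix both states of Eq. (5) with the same small amount of the maximally mixed state on the cutoff space, and call the results $\rho_\pm'$. Then $\rho_+'$ is still NPT. The state $\rho_-'$ lies in the interior of the separable set, because the maximally mixed state does [15].

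Let $\Phi$ be the linear map that reverses the sign of the components with charge $\pm q_3$. It preserves Hermiticity, the trace and $\Omega_2$, and $\Phi(\rho_+')=\rho_-'$. By continuity, every state $\rho$ near $\rho_+'$ is NPT and has the same $\Omega_2$ as the separable state $\Phi(\rho)$. ∎

## References

[1] A. Peres, Phys. Rev. Lett. **77**, 1413 (1996); M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Lett. A **223**, 1 (1996).

[2] E. Shchukin and W. Vogel, Phys. Rev. Lett. **95**, 230502 (2005); A. Miranowicz and M. Piani, Phys. Rev. Lett. **97**, 058901 (2006).

[3] C. Griffet, T. Haas, and N. J. Cerf, *Accessing continuous-variable entanglement witnesses with multimode spin observables*, arXiv:2305.02227.

[4] E. Callus, M. Gärttner, and T. Haas, *Interferometric detection of continuous-variable entanglement using two states*, arXiv:2502.14700.

[5] S. Deside, T. Haas, and N. J. Cerf, *Detecting strongly non-Gaussian entanglement*, arXiv:2504.15831.

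[6] A. Neven *et al.*, npj Quantum Inf. **7**, 152 (2021); X.-D. Yu, S. Imai, and O. Gühne, Phys. Rev. Lett. **127**, 060504 (2021).

[7] S. Deside, V. Kala, and N. J. Cerf, arXiv:2611.17021.

[8] M. Straeter, M. Tsesmelis, and L.-C. Kwek, arXiv:2606.28698; M. Tsesmelis, M. Straeter, and L.-C. Kwek, arXiv:2608.11811.

[9] N. Schuch, F. Verstraete, and J. I. Cirac, arXiv:quant-ph/0404079; S. D. Bartlett, A. C. Doherty, R. W. Spekkens, and H. M. Wiseman, arXiv:quant-ph/0412158.

[10] J. Titchener *et al.*, arXiv:1704.03595; L. Banchi, W. S. Kolthammer, and M. S. Kim, arXiv:1806.02436.

[11] A. S. Bandeira *et al.*, *Estimation under group actions: recovering orbits from invariants*, Appl. Comput. Harmon. Anal. **66**, 236 (2023).

[12] M. Domokos, *Separating monomials for diagonalizable actions*, arXiv:2202.07002; A. Plagne and S. Tringali, *The Davenport constant of a box*, Acta Arith. **171**, 197 (2015).

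[13] S. L. Braunstein, S. Ghosh, and S. Severini, arXiv:quant-ph/0406165; R. Hildebrand, S. Mancini, and S. Severini, arXiv:cs/0607036.

[14] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

[15] K. Życzkowski, P. Horodecki, A. Sanpera, and M. Lewenstein, Phys. Rev. A **58**, 883 (1998).
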